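\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\def\RR{\mathbb{R}}
\def\div{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\osc{\operatorname{osc}}
\def\T{\mathcal{T}}
\def\M{\mathcal{M}}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Schwarz preconditioned Newton methods]{On the mesh-independent convergence of Schwarz preconditioned Newton methods for quasilinear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlinear preconditioning by overlapping Schwarz methods often reduces the number of Newton iterations in computations, but a convergence theory that accounts for this effect has been missing.
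We analyze the restricted additive Schwarz preconditioned exact Newton method (RASPEN) for scalar quasilinear elliptic equations with a strongly monotone flux.
For a fixed overlapping decomposition, we show that the preconditioned Jacobian is H\"older continuous and boundedly invertible on the whole finite element space, uniformly for all sufficiently fine meshes.
With backtracking, the method therefore converges from every initial guess and reaches a tolerance $\epsilon$ in $O(\log\log(1/\epsilon))$ iterations, independently of the mesh.
The analysis covers coefficients that are only measurable in space, any polynomial degree, locally refined meshes, and decompositions with cross points. No discrete maximum principle is needed.
For problems in the same class, we prove that the damped Newton method without preconditioning requires of the order of $\log(1/\epsilon)$ iterations on fine meshes, however the damping is chosen.
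We also show that the mesh-independent order of RASPEN is in general less than two.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quasilinear elliptic equations describe saturating magnetic materials, nonlinear conductors, and many other diffusion processes. After discretization, they are usually solved by some variant of Newton's method, each step of which requires the solution of a global linear system. Our model problem is
\begin{align} \label{eq:pde}
-\div A(x,\nabla u) = f \quad \text{in } \Omega, \qquad u = 0 \quad \text{on } \partial\Omega,
\end{align}
with a flux $A$ that is strongly monotone, Lipschitz continuous, and differentiable in its second argument. The flux may be anisotropic and discontinuous in $x$, and it need not derive from an energy.

The classical mesh independence principles for Newton's method \cite{Allgower1986,Weiser2005} require a Lipschitz continuous derivative. Because of the so-called norm gap, the operator in \eqref{eq:pde} is in general not even Fr\'echet differentiable from $H_0^1(\Omega)$ to $H^{-1}(\Omega)$, however smooth the flux is. This is reflected in the results of Egger, Engertsberger, and Radu \cite{Egger2024} for strongly convex energies: the damped Newton method converges linearly at a mesh-independent rate, whereas their radius of quadratic convergence shrinks with the mesh size.

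\subsection*{Nonlinear preconditioning.}
Cai and Keyes \cite{Cai2002} proposed to apply Newton's method to an equivalent system built from nonlinear subdomain solves, which led to the ASPIN method. Dolean, Gander, Kheriji, Kwok, and Masson \cite{Dolean2016} based this idea on the restricted additive Schwarz iteration \cite{Cai1999}. Given an approximation $u$, one solves the nonlinear problem on overlapping subdomains with boundary values taken from $u$, and then glues the local solutions with a partition of unity. Writing $S(u)$ for the result, their method RASPEN is Newton's method for
\begin{align} \label{eq:F}
F(u) := u - S(u) = 0.
\end{align}
The method has since been extended and tested in many directions; see e.g.\ \cite{Chaouqui2022,Ciaramella2024,Heinlein2020,Ho2026}.

Much less has been proved. For nonlinear Schwarz iterations without Newton acceleration, linear convergence is well understood \cite{Dryja1997,Tai2002}. For ASPIN applied to a fixed algebraic system, local convergence was shown by An \cite{An2005}, and a trust-region globalization is given in \cite{Gross2011}. Brenner \cite{Brenner2024} obtained global monotone convergence of preconditioned Newton methods for mildly nonlinear systems, which consist of an $M$-matrix and a diagonal concave nonlinearity. These results on Newton acceleration give no rates that are uniform under mesh refinement. McCoid and Gander \cite{McCoid2022} pointed out the lack of a priori convergence criteria for the combination of Schwarz and Newton methods, and they showed by one-dimensional examples that the undamped combination can cycle. To our knowledge, two basic questions have remained open for problems like \eqref{eq:pde}. Does RASPEN converge globally and superlinearly with constants that do not depend on the mesh? And can it be proved to need asymptotically fewer iterations than Newton's method?

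\subsection*{Scope and main contributions.}
We answer both questions affirmatively for conforming finite element discretizations and a decomposition that is kept fixed under mesh refinement. Concerning RASPEN, we prove that
\begin{itemize}
\item the Jacobian $F'(u)$ is \emph{H\"older continuous} and, for sufficiently small mesh size $h$, \emph{invertible} at every $u$, with bounds independent of $u$ and of the mesh (Theorems~\ref{thm:holder} and \ref{thm:inverse});
\item the method with backtracking converges \emph{globally and superlinearly}, with order, convergence radius, and number of damped steps controlled independently of the mesh (Theorem~\ref{thm:main}).
\end{itemize}
We complement these results by two lower bounds, namely that
\begin{itemize}
\item Newton's method without preconditioning can converge only linearly for $c\log(1/h)$ steps, for any choice of bounded step sizes and from starting points arbitrarily close to the solution (Theorem~\ref{thm:newton});
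\item the best mesh-independent $q$-order of RASPEN tends to one as the ellipticity ratio grows (Theorem~\ref{thm:order}).
\end{itemize}
For a tolerance that is a power of $h$, preconditioning thus reduces the worst-case number of Newton steps from at least $c\log(1/h)$ to $O(\log\log(1/h))$.

The gain comes from the overlap. The difference of two subdomain solutions can be controlled by a norm of the boundary data that is slightly \emph{weaker} than the energy norm. On the part of the subdomain that is retained by the partition of unity, it is bounded in a norm that is slightly \emph{stronger}. Together, these two margins close the norm gap. Both follow from estimates of Meyers type \cite{Meyers1963}. The use of additional integrability to overcome a norm gap is familiar from smoothing steps in semismooth Newton methods \cite{Ulbrich2003} and from the differentiation of solution operators \cite{Wachsmuth2014}. For the invertibility, we combine the maximum principle argument of Lions \cite{Lions1989} with a compactness argument from the theory of $H$-convergence \cite{Murat1997}.

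\subsection*{Outline of the manuscript.}
Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:local} provides estimates for linear subdomain problems. The two properties of the Jacobian are derived in Sections~\ref{sec:holder} and \ref{sec:inverse}, and they yield the convergence theorem in Section~\ref{sec:global}. Section~\ref{sec:lower} contains the lower bounds. A variant without line search and some further extensions are treated in Section~\ref{sec:general}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
The norms of $L^r(D)$ and $W^{1,r}(D)$ are denoted by $\|\cdot\|_{r,D}$ and $\|\cdot\|_{1,r,D}$, and $D$ is omitted if $D=\Omega$. We use $\langle\cdot,\cdot\rangle$ for integrals of products and for duality pairings, and $r'$ for the exponent conjugate to $r$. For matrices, $|\cdot|$ is the spectral norm. A \emph{facet} $\Gamma$ of a simplicial mesh in $\RR^d$ is a closed face of dimension $d-1$, and $\Gamma^\circ$ is its relative interior. Elements $T$ are closed, have diameter $h_T$, and $\osc_T\theta=\sup_T\theta-\inf_T\theta$.

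\subsection{Main assumptions and the discrete problem}
We usually suppress the argument $x$ of the flux and write $A'$ for its derivative in the second argument.

\begin{assumption} \label{ass:1}
$\Omega\subset\RR^d$, $d\ge2$, is a bounded Lipschitz polytope and $f\in H^{-1}(\Omega)$. The flux $A:\Omega\times\RR^d\to\RR^d$ is measurable in the first and continuously differentiable in the second argument, $A(\cdot,0)\in L^2(\Omega)^d$, and
\begin{align*}
\zeta\cdot A'(x,\xi)\zeta\ge\gamma|\zeta|^2,\qquad |A'(x,\xi)|\le L,\qquad |A'(x,\xi)-A'(x,\zeta)|\le L'|\xi-\zeta|
\end{align*}
for all $x\in\Omega$ and $\xi,\zeta\in\RR^d$, with constants $\gamma,L,L'>0$.
\end{assumption}

\begin{assumption} \label{ass:2}
$\T_0$ is a fixed conforming simplicial mesh of $\Omega$.
\begin{itemize}
\item The subdomains $\Omega_1,\dots,\Omega_N\subsetneq\Omega$ are connected and Lipschitz, and each is the interior of a union of elements of $\T_0$.
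\item The weights $\chi_i:\overline\Omega\to[0,1]$ satisfy $\sum_i\chi_i=1$ at every point and are Lipschitz continuous on $\Gamma^\circ$ for every facet $\Gamma$ of $\T_0$. For some $\delta_0>0$, we have $\chi_i(x)=0$ whenever $\dist(x,\Omega\setminus\Omega_i)<\delta_0$.
\item $\T_h$ is a conforming, uniformly shape-regular simplicial refinement of $\T_0$, with $h=\max_T h_T$. The space $V_h\subset H_0^1(\Omega)$ consists of the continuous piecewise polynomials of a fixed degree $k\ge1$ on $\T_h$.
\end{itemize}
\end{assumption}

\begin{remark}
The weights may be discontinuous. In particular, they may be the characteristic functions of a non-overlapping partition resolved by $\T_0$, as in \cite{Cai1999,Dolean2016}, where each $\Gamma^\circ$ is assigned to one of the adjacent parts. Neither quasi-uniformity nor an acuteness condition is imposed on $\T_h$.
\end{remark}

Both assumptions are in force from now on. Unless indicated otherwise, constants depend only on $d$, $k$, $\gamma$, $L$, $L'$, the shape regularity, and the decomposition $(\T_0,\Omega_i,\chi_i,\delta_0)$. The discrete problem is to find $u_h\in V_h$ with
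\begin{align} \label{eq:varh}
\langle A(\nabla u_h),\nabla\phi\rangle=\langle f,\phi\rangle\qquad\forall\phi\in V_h.
\end{align}
It is uniquely solvable by strong monotonicity and Lipschitz continuity, and testing with $u_h$ gives $\gamma\|\nabla u_h\|_2\le\|f\|_{H^{-1}(\Omega)}+\|A(0)\|_2$.

Let $I_h$ denote Lagrange interpolation. For a bounded measurable function $\theta$ defined at every point of $T\in\T_h$, a polynomial $v$ of degree at most $k$, and $1\le r\le\infty$, we have
\begin{align} \label{eq:comm}
\|\nabla I_h(\theta v)-\theta\nabla v\|_{r,T}\le C\,h_T^{-1}(\osc_T\theta)\,\|v\|_{r,T}.
\end{align}
Indeed, the left-hand side does not change when a constant is subtracted from $\theta$. We may thus assume $|\theta|\le\osc_T\theta$, and then both terms are bounded by inverse inequalities.

\subsection{The nonlinear Schwarz map}
Let $V_i=\{v\in V_h: v=0\text{ on }\Omega\setminus\Omega_i\}$. For $u\in V_h$, the subdomain solution $G_i(u)\in u+V_i$ is uniquely defined by
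\begin{align} \label{eq:G}
\langle A(\nabla G_i(u)),\nabla\phi\rangle=\langle f,\phi\rangle\qquad\forall\phi\in V_i.
\end{align}
The Schwarz map in \eqref{eq:F} is
\begin{align*}
S(u)=\sum\nolimits_i I_h(\chi_i\,G_i(u)).
\end{align*}
Since $G_i(u_h)=u_h$, we have $F(u_h)=0$. We measure errors in the norm
\begin{align} \label{eq:norm}
\|v\|_\chi^2=\min\Big\{\sum\nolimits_i\|\nabla v_i\|_2^2:\ v_i\in V_h,\ v=\sum\nolimits_iI_h(\chi_iv_i)\Big\},
\end{align}
and use the same symbol for the induced operator norm.

\begin{remark} \label{rem:norm}
The choice $v_i=v$ shows that $\|v\|_\chi\le\sqrt N\|\nabla v\|_2$. If the weights are Lipschitz continuous on $\overline\Omega$, then \eqref{eq:comm} and the Poincar\'e inequality give the converse bound, so that $\|\cdot\|_\chi$ is uniformly equivalent to the norm of $H_0^1(\Omega)$. For characteristic functions, \eqref{eq:norm} is a broken energy norm: it sums the Dirichlet energies of the discrete harmonic extensions of the individual pieces of $v$.
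\end{remark}

We will make frequent use of the cut-off functions
\begin{align*}
\eta_i(x)=\min\{1,\,2\dist(x,\Omega\setminus\Omega_i)/\delta_0\}.
\end{align*}
They are Lipschitz continuous, positive in $\Omega_i$, zero on $\Omega\setminus\Omega_i$, and equal to one wherever $\chi_i\ne0$. For $w_i\in V_h$ and $\nu\in\{1,2\}$, we therefore have $I_h(\eta_i^\nu w_i)\in V_i$ and
\begin{align} \label{eq:glue}
\Big\|\sum\nolimits_iI_h(\chi_iw_i)\Big\|_\chi\le\sum\nolimits_i\|\nabla I_h(\eta_i^\nu w_i)\|_2.
\end{align}

Next we introduce the linear counterparts of $G_i$ and $S$. For $\Lambda\ge\gamma$, let $\M_\Lambda$ be the set of measurable, not necessarily symmetric matrix fields $B$ with $\zeta\cdot B\zeta\ge\gamma|\zeta|^2$ and $|B|\le\Lambda$. For $B\in\M_L$ and $v\in V_h$, define $E_i(B)v\in v+V_i$ by
\begin{align*}
\langle B\nabla E_i(B)v,\nabla\phi\rangle=0\qquad\forall\phi\in V_i.
\end{align*}
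Let $\KK_h$ be the set of all operators on $V_h$ of the form
\begin{align} \label{eq:K}
Kv=\sum\nolimits_iI_h(\chi_i\,E_i(B_i)v),\qquad B_1,\dots,B_N\in\M_L.
\end{align}
The coefficients $B_i$ need not agree where the subdomains overlap.

\begin{lemma} \label{lem:lin}
The maps $G_i$ are continuously differentiable, with $G_i'(u)=E_i(B)$ for $B=A'(\nabla G_i(u))$. For $u,\tilde u\in V_h$, there is $\bar B_i\in\M_L$ with $G_i(u)-G_i(\tilde u)=E_i(\bar B_i)(u-\tilde u)$. Hence $S'(u)\in\KK_h$, and $S(u)-S(\tilde u)=K(u-\tilde u)$ for some $K\in\KK_h$.
\end{lemma}
\begin{proof}
The first claim follows from the implicit function theorem, applied to the finite dimensional system \eqref{eq:G}. For the second, subtract the equations for $u$ and $\tilde u$ and take $\bar B_i=\int_0^1A'(t\nabla G_i(u)+(1-t)\nabla G_i(\tilde u))\,dt$.
\end{proof}

\section{Estimates for the subdomain problems}
\label{sec:local}

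Nothing beyond ellipticity is known about the coefficients in Lemma~\ref{lem:lin}, so all estimates must be uniform over $\M_L$. Limits of discrete solutions will lead to the larger class $\M_\Lambda$, where from now on $\Lambda=L^2/\gamma$.

\subsection{Meyers estimates}
The continuous part of the following lemma goes back to \cite{Meyers1963}, and discrete versions can be found in \cite{Badr2012} and \cite[Ch.~8]{Brenner2008}. We include a proof that covers all meshes and degrees admitted here.

\begin{lemma} \label{lem:meyers}
There is $p\in(2,3]$ such that $q=p'$ satisfies $1/q-1/p<1/d$ and the following holds for all $r\in[q,p]$, $B\in\M_\Lambda$, and $g\in L^r(\Omega_i)^d$. If $z\in V_i$ satisfies
\begin{align} \label{eq:linear}
\langle B\nabla z,\nabla\phi\rangle=\langle g,\nabla\phi\rangle
\end{align}
for all $\phi\in V_i$, then $\|z\|_{1,r,\Omega_i}\le C\|g\|_{r,\Omega_i}$. The same bound holds if $z\in W_0^{1,r}(\Omega_i)$ satisfies \eqref{eq:linear} for all $\phi\in C_c^\infty(\Omega_i)$.
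\end{lemma}
\begin{proof}
On a bounded Lipschitz domain, the Laplacian is an isomorphism from $W_0^{1,r}$ to $W^{-1,r}$ for $3/2\le r\le3$; see \cite[Thm.~0.5]{Jerison1995}. The Scott--Zhang operator $\Pi_h$ projects $W_0^{1,r}(\Omega_i)$ onto $V_i$ and is bounded uniformly on shape-regular meshes \cite{Scott1990}. Hence $P=\nabla\Pi_h\Delta^{-1}\div$ is a projection onto $\nabla V_i$, and $P$ and its adjoint $P^*$ are uniformly bounded on $L^r(\Omega_i)^d$ for these $r$. The same is true for
\begin{align*}
Z=P^*BP+(I-P)^*(I-P).
\end{align*}
Moreover, $\langle Zy,y\rangle\ge\frac12\min\{\gamma,1\}\|y\|_{2,\Omega_i}^2$. For a sufficiently small fixed $t>0$, the norm of $I-tZ$ on $L^2$ is thus at most some $\vartheta<1$. By the Riesz--Thorin theorem, its norm on $L^r$ is at most $(1+\vartheta)/2$ for all $r\in[p',p]$, provided that $p>2$ is close enough to $2$. Equation \eqref{eq:linear} means that $Z\nabla z=P^*g$, i.e.,
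\begin{align*}
\nabla z=(I-tZ)\nabla z+tP^*g.
\end{align*}
Absorbing the first term and using the Poincar\'e inequality gives the estimate. In the continuous case, take $P=\nabla\Delta^{-1}\div$ and note that \eqref{eq:linear} extends to $\phi\in W_0^{1,r'}(\Omega_i)$ by density.
\end{proof}

The exponents $q<2<p$ are fixed for the rest of the paper. By their choice, $W^{1,q}(\Omega_i)$ is compactly embedded in $L^p(\Omega_i)$.

\subsection{Estimates away from the interface}
The next lemma provides the gain of integrability. Its second part is a discrete Caccioppoli inequality; compare \cite{Demlow2011,Nitsche1974}.

\begin{lemma} \label{lem:interior}
Let $B\in\M_L$, $g\in L^\infty(\Omega_i)^d$, and let $w\in V_h$ satisfy $\langle B\nabla w-g,\nabla\phi\rangle=0$ for all $\phi\in V_i$. Then, for $\eta\in\{\eta_i,\eta_i^2\}$ and $r\in[2,p]$,
\begin{align} \label{eq:interior}
\|\nabla I_h(\eta w)\|_r+\|\eta\nabla w\|_r\le C\big(\|\eta g\|_{r,\Omega_i}+\|g\|_{q,\Omega_i}+\|w\|_{1,q,\Omega_i}\big).
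\end{align}
If $g=0$, then also
\begin{align} \label{eq:cacc}
\|\nabla I_h(\eta_iw)\|_2\le C\|w\|_{2,\Omega_i}.
\end{align}
\end{lemma}
\begin{proof}
Write $Rv=\nabla I_h(\eta v)-\eta\nabla v$. This function vanishes outside $\Omega_i$, and \eqref{eq:comm} gives $\|Rv\|_s\le C\|v\|_{s,\Omega_i}$ for every exponent $s$. For $\phi\in V_i$, we test the equation with $I_h(\eta\phi)$ and find $\langle B\nabla w-g,\eta\nabla\phi\rangle=-\langle B\nabla w-g,R\phi\rangle$. The function $z=I_h(\eta w)\in V_i$ therefore satisfies
\begin{align*}
\langle B\nabla z,\nabla\phi\rangle=\langle BRw+\eta g,\nabla\phi\rangle-\langle B\nabla w-g,R\phi\rangle.
\end{align*}
Since $r\le p$ and $r'\ge q$, the Sobolev embedding yields $\|Rw\|_r\le C\|w\|_{1,q,\Omega_i}$ and $\|R\phi\|_p\le C\|\nabla\phi\|_{r'}$. The functional on the right is thus bounded by $\|\nabla\phi\|_{r'}$ times the right-hand side of \eqref{eq:interior}. By the Hahn--Banach theorem, it equals $\langle\tilde g,\nabla\phi\rangle$ for a field $\tilde g$ whose $L^r$-norm obeys the same bound. Lemma~\ref{lem:meyers} and $\eta\nabla w=\nabla z-Rw$ now give \eqref{eq:interior}.

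For $g=0$, we test with $I_h(\eta_i^2w)$. By \eqref{eq:comm} and $\osc_T\eta_i^2\le Ch_T\max_T\eta_i$,
\begin{align*}
\gamma\|\eta_i\nabla w\|_2^2&\le\langle B\nabla w,\eta_i^2\nabla w-\nabla I_h(\eta_i^2w)\rangle\\
&\le C\sum\nolimits_{T\subset\overline\Omega_i}(\max\nolimits_T\eta_i)\,\|\nabla w\|_{2,T}\|w\|_{2,T}.
\end{align*}
An inverse inequality shows that $(\max_T\eta_i)\|\nabla w\|_{2,T}\le\|\eta_i\nabla w\|_{2,T}+C\|w\|_{2,T}$. Young's inequality gives $\|\eta_i\nabla w\|_2\le C\|w\|_{2,\Omega_i}$, and \eqref{eq:cacc} follows from \eqref{eq:comm}.
\end{proof}

\subsection{Dependence on the boundary data}
With discontinuous weights, the boundary data passed to a subdomain can jump and need not be bounded in $H^{1/2}$ as $h\to0$. They remain under control for all exponents below two.

\begin{lemma} \label{lem:ext}
Let $q\le r<2$, $B\in\M_L$, $v\in V_h$, and $w=E_i(B)v$. Then
\begin{align} \label{eq:ext}
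\|w\|_{1,r,\Omega_i}+\|\eta_i\nabla w\|_p+\|\nabla I_h(\eta_iw)\|_p\le C_r\|v\|_\chi.
\end{align}
In particular, there is a constant $C_K$ with $\|K\|_\chi\le C_K$ for all $K\in\KK_h$.
\end{lemma}
\begin{proof}
Let $X$ be the union of the facets of $\T_0$, let $\Sigma$ be the union of its faces of dimension $d-2$, and set $d_\Sigma=\dist(\cdot,\Sigma)$. The function $d_\Sigma\chi_j$ is Lipschitz continuous on every facet. Two different facets meet at most in $\Sigma$, so that $d_\Sigma(x)+d_\Sigma(y)\le C|x-y|$ for points $x,y$ on different facets. Hence $d_\Sigma\chi_j$ is Lipschitz continuous on $X$. We extend it to a Lipschitz function $\psi_j$ on $\overline\Omega$ and achieve $0\le\psi_j\le d_\Sigma$ by truncation. Set $\theta_j=\psi_j/d_\Sigma$ outside $\Sigma$ and $\theta_j=\chi_j$ on $\Sigma$. Then $0\le\theta_j\le1$, $\theta_j=\chi_j$ on $X$, and
\begin{align*}
d_\Sigma(x)\,|\theta_j(x)-\theta_j(y)|\le|\psi_j(x)-\psi_j(y)|+|d_\Sigma(x)-d_\Sigma(y)|\le C|x-y|.
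\end{align*}
This shows that $h_T^{-1}\osc_T\theta_j\le C/d_\Sigma(x)$ for all $x\in T\setminus\Sigma$.

Let $(v_j)$ attain the minimum in \eqref{eq:norm} and set $\tilde v=\sum_jI_h(\theta_jv_j)\in V_h$. Then $\tilde v=v$ on $X$, and \eqref{eq:comm} gives
\begin{align*}
\|\nabla\tilde v\|_r\le C\sum\nolimits_j\big(\|\nabla v_j\|_r+\|v_j/d_\Sigma\|_r\big)\le C_r\sum\nolimits_j\|\nabla v_j\|_r\le C_r\|v\|_\chi.
\end{align*}
For the second step, we extended $v_j$ by zero and covered $\Sigma$ by finitely many affine subspaces $Y$ of codimension two. For each of them, Hardy's inequality states that $\|v_j/\dist(\cdot,Y)\|_r\le\frac r{2-r}\|\nabla v_j\|_r$.

Since $\partial\Omega_i\subset X$, the restriction of $w-\tilde v$ to $\Omega_i$ belongs to $V_i$. It solves \eqref{eq:linear} with $g=-B\nabla\tilde v$, so Lemma~\ref{lem:meyers} bounds the first term in \eqref{eq:ext}. The other two are then bounded by \eqref{eq:interior}, and the last assertion follows from \eqref{eq:glue}.
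\end{proof}

\section{H\"older continuity of the Jacobian}
\label{sec:holder}

Our first main result says that the preconditioned problem has no norm gap. It holds without any restriction on the mesh size.

\begin{theorem} \label{thm:holder}
Let Assumptions~\ref{ass:1} and \ref{ass:2} hold and set $\alpha=1/2-1/p>0$. There is a constant $C_H>0$, independent of the mesh, such that
\begin{align} \label{eq:holder}
\|F'(u)-F'(\tilde u)\|_\chi\le C_H\|u-\tilde u\|_\chi^\alpha\qquad\forall u,\tilde u\in V_h.
\end{align}
\end{theorem}
\begin{proof}
Fix $v\in V_h$ with $\|v\|_\chi=1$ and an index $i$. We abbreviate
\begin{align*}
B=A'(\nabla G_i(u)),\quad\tilde B=A'(\nabla G_i(\tilde u)),\quad e=G_i(u)-G_i(\tilde u),\quad w=E_i(B)v.
\end{align*}
By Lemma~\ref{lem:lin}, the function $z_i=(G_i'(u)-G_i'(\tilde u))v=w-E_i(\tilde B)v$ lies in $V_i$ and satisfies
\begin{align*}
\langle\tilde B\nabla z_i,\nabla\phi\rangle=\langle g,\nabla\phi\rangle\quad\forall\phi\in V_i,\qquad g=(\tilde B-B)\nabla w.
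\end{align*}
Assumption~\ref{ass:1} yields the pointwise bound
\begin{align} \label{eq:pointwise}
|g|\le\min\{2L,L'|\nabla e|\}\,|\nabla w|\le C|\nabla e|^\alpha|\nabla w|.
\end{align}
Lemma~\ref{lem:ext} applies to $w$, and also to $e=E_i(\bar B_i)(u-\tilde u)$. We use it in two ways.

On the whole subdomain, we work below the exponent two. Since $\alpha<1-2/p=2/q-1$, the exponent $r=(1+\alpha)q$ lies in $[q,2)$. H\"older's inequality gives
\begin{align*}
\|g\|_{q,\Omega_i}\le C\|\nabla e\|_{r,\Omega_i}^\alpha\|\nabla w\|_{r,\Omega_i}\le C\|u-\tilde u\|_\chi^\alpha.
\end{align*}
Away from the interface, we work above the exponent two. The exponent $s=2(1+\alpha)=3-2/p$ is at most $p$, and $\eta_i^2\le\eta_i^{1+\alpha}$. Hence
\begin{align*}
\|\eta_i^2g\|_{2,\Omega_i}\le C\|\eta_i\nabla e\|_s^\alpha\|\eta_i\nabla w\|_s\le C\|u-\tilde u\|_\chi^\alpha.
\end{align*}
Lemma~\ref{lem:meyers} shows that $\|z_i\|_{1,q,\Omega_i}\le C\|g\|_{q,\Omega_i}$. We insert these three bounds into \eqref{eq:interior}, applied to $z_i$ with $\eta=\eta_i^2$ and exponent two, and obtain
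\begin{align*}
\|\nabla I_h(\eta_i^2z_i)\|_2\le C\|u-\tilde u\|_\chi^\alpha.
\end{align*}
Since $(F'(u)-F'(\tilde u))v=-\sum_iI_h(\chi_iz_i)$, the claim follows from \eqref{eq:glue}.
\end{proof}

\begin{remark}
The proof gives no estimate of $\nabla z_i$ in $L^2$ near the interface $\partial\Omega_i\cap\Omega$. This is the part of the subdomain solution which the weights $\chi_i$ discard. The argument thus relies on the \emph{restricted} form of the Schwarz method and does not apply to ASPIN.
\end{remark}

\section{Uniform invertibility of the Jacobian}
\label{sec:inverse}

The operators in $\KK_h$ are not symmetric, and they involve a different coefficient on every subdomain. Moreover, our finite element spaces do not in general satisfy a maximum principle. Nevertheless, all long products of these operators are contractions.

\begin{theorem} \label{thm:inverse}
Let Assumptions~\ref{ass:1} and \ref{ass:2} hold. There are constants $h_0>0$, $C_S\ge1$, and $0<\vartheta<1$ such that, for every mesh with $h\le h_0$,
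\begin{align} \label{eq:products}
\|K_n\cdots K_1\|_\chi\le C_S\,\vartheta^n\qquad\forall n\ge1,\ K_1,\dots,K_n\in\KK_h.
\end{align}
With $C_I=C_S/(1-\vartheta)$, it follows that for all $u\in V_h$
\begin{align} \label{eq:inverse}
\|F'(u)^{-1}\|_\chi\le C_I,\qquad C_I^{-1}\|u-u_h\|_\chi\le\|F(u)\|_\chi\le(1+C_K)\|u-u_h\|_\chi.
\end{align}
\end{theorem}

\begin{remark}
In particular, \eqref{eq:F} has no spurious solutions. The threshold $h_0$ does not depend on $f$ or on $u$, and it depends on the flux only through $\gamma$ and $L$. It is obtained by compactness and is therefore not explicit.
\end{remark}

The proof has four steps. The first two concern the continuous Schwarz iteration, and the last two transfer the result to the discrete level.

\subsection*{Step~1.}
Let $\HH_i$ be the set of all $w\in W^{1,q}(\Omega_i)$ with $\eta_i\nabla w\in L^2(\Omega_i)^d$ that have zero trace on $\partial\Omega_i\cap\partial\Omega$ and solve $\div(B\nabla w)=0$ in $\Omega_i$, in the sense of distributions, for some $B\in\M_\Lambda$. Further let
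\begin{align*}
U_i=\{x\in\Omega:\dist(x,\Omega\setminus\Omega_i)>\delta_0/2\}.
\end{align*}
This open subset of $\Omega_i$ contains all points of $\Omega$ with $\chi_i\ne0$. Below, inequalities for functions and traces are understood almost everywhere.

\begin{lemma} \label{lem:max}
There are $C>0$ and $0<\kappa<1$ such that every $w\in\HH_i$ has the following properties.
\begin{itemize}
\item[(a)] $\|w\|_{\infty,U_i}\le C\|w\|_{2,\Omega_i}$.
\item[(b)] If $w\le M$ on $\partial\Omega_i$, then $w\le M$ in $\Omega_i$.
\item[(c)] If, in addition, $0\le s\le M$ and $w\le M-s$ on a facet $\Gamma\subset\partial\Omega_i$ of $\T_0$, then $w\le M-\kappa s$ in $U_i$.
\end{itemize}
\end{lemma}
\begin{proof}
We use four classical results for $H^1$-solutions of $\div(B\nabla w)=0$: the weak maximum principle, local boundedness in the interior and at a boundary part with zero trace, Harnack's inequality on compact subsets, and the global H\"older estimate on Lipschitz domains with Lipschitz boundary data. See \cite[Thms.~8.1, 8.17, 8.25, 8.29, and Cor.~8.21]{Gilbarg2001}. Their constants depend on $B$ only through $\gamma$ and $\Lambda$.

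(a) For $x\in U_i$, the function $w$ is of class $H^1$ on the intersection of $\Omega$ with the ball of radius $\delta_0/4$ around $x$, and it vanishes on the part of $\partial\Omega$ in this ball. The claim is then the local boundedness estimate.

(b) Some care is needed, since $w$ need not belong to $H^1(\Omega_i)$. The function $\psi=\min\{w,M\}$ has the same trace as $w$. By extension, truncation, and mollification, we find smooth functions $\psi_n\le M$ with $\psi_n\to\psi$ in $W^{1,q}(\Omega_i)$. Let $w_n$ be the $H^1$-solution with the same coefficient as $w$ and boundary values $\psi_n$. Then $w_n\le M$. The function $(w-w_n)-(\psi-\psi_n)\in W_0^{1,q}(\Omega_i)$ solves \eqref{eq:linear} with $g=-B\nabla(\psi-\psi_n)$, so it tends to zero by Lemma~\ref{lem:meyers}. Hence $w_n\to w$ and $w\le M$.

(c) Let $x_\Gamma$ be the barycenter of $\Gamma$. Fix a Lipschitz function $0\le b_\Gamma\le1$ with $b_\Gamma(x_\Gamma)=1$ and $b_\Gamma=0$ on $\partial\Omega_i\setminus\Gamma$. Let $\zeta\ge0$ be the $H^1$-solution with the same coefficient as $w$ and boundary values $\max\{\eta_i,b_\Gamma\}$. These values vanish outside $\Gamma\cup\partial\Omega$, and $w\le M-s$ on $\Gamma$ and on $\partial\Omega\cap\partial\Omega_i$. Thus $w+s\zeta\le M$ on $\partial\Omega_i$, and the proof of (b) gives $w\le M-s\zeta$ in $\Omega_i$.

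It remains to bound $\zeta$ from below on $U_i$. We have $\zeta=1$ at $x_\Gamma$ and on $\overline U_i\cap\partial\Omega_i$. By the H\"older estimate, $\zeta\ge1/2$ in a relatively open neighborhood of these points that does not depend on $B$. The rest of $\overline U_i$ is a fixed compact subset of the connected set $\Omega_i$, on which Harnack's inequality gives a positive lower bound. There are only finitely many pairs $(i,\Gamma)$, so one constant $\kappa$ serves for all.
\end{proof}

\subsection*{Step~2.}
We call functions $w_i^n\in\HH_i$, $1\le i\le N$, $1\le n\le m$, a \emph{Schwarz chain} if
\begin{align} \label{eq:chain}
w_j^{n+1}=\sum_{i:\,\Gamma^\circ\subset\Omega_i}\chi_i\,w_i^n\qquad\text{on }\Gamma
\end{align}
for $n<m$ and every facet $\Gamma\subset\partial\Omega_j$ of $\T_0$ with $\Gamma\not\subset\partial\Omega$. The set $\Gamma^\circ$ is either contained in $\Omega_i$ or disjoint from it, and in the latter case $\chi_i=0$ on $\Gamma^\circ$. Hence \eqref{eq:chain} is a convex combination. The following argument is a quantitative form of the one in \cite{Lions1989}.

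\begin{lemma} \label{lem:chain}
For a Schwarz chain, let $M_n=\max_i\|w_i^n\|_{\infty,U_i}$. As long as the indices do not exceed $m$, we have
\begin{align*}
M_{n+1}\le\max\nolimits_j\|w_j^{n+1}\|_{\infty,\Omega_j}\le M_n\qquad\text{and}\qquad M_{n+N}\le(1-\kappa^N)M_n.
\end{align*}
\end{lemma}
\begin{proof}
In \eqref{eq:chain}, only values of $w_i^n$ in the open set $U_i$ have nonzero weight. The first claim thus follows from Lemma~\ref{lem:max}(b), applied to $\pm w_j^{n+1}$.

For any nonempty index set $J$, the union of the elements contained in $\bigcup_{i\in J}\overline\Omega_i$ has a boundary facet $\Gamma$. It lies in $\partial\Omega_j$ for some $j\in J$, and $\Gamma^\circ$ meets no $\Omega_i$ with $i\in J$. By removing such indices one after the other, we can number the subdomains so that each $\partial\Omega_j$ contains a facet $\Gamma_j$ with $\Gamma_j^\circ\cap\Omega_i=\emptyset$ for all $i\ge j$. In particular, $\Gamma_1\subset\partial\Omega$. We show by induction on $j$ that
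\begin{align*}
|w_j^l|\le(1-\kappa^j)M_n\quad\text{in }U_j\qquad\text{for }l\ge n+j.
\end{align*}
On $\Gamma_j$, the trace of $w_j^l$ is zero or a convex combination of the $w_i^{l-1}$ with $i<j$. Since $l-1\ge n+i$, its modulus is at most $(1-\kappa^{j-1})M_n$. On the rest of $\partial\Omega_j$ it is at most $M_n$. Lemma~\ref{lem:max}(c) with $s=\kappa^{j-1}M_n$, applied to $\pm w_j^l$, completes the induction.
\end{proof}

\subsection*{Step~3.}
The discrete coefficients may oscillate on the scale of the mesh. We do not need to identify their effective limit, but only to show that it is elliptic. This follows from the div-curl argument of \cite{Murat1997}.

\begin{lemma} \label{lem:limit}
Consider a sequence of meshes with $h\to0$, and let $w_h=E_i(B_h)v_h$ with $B_h\in\M_L$ and $\|v_h\|_\chi$ bounded. Then a subsequence of $w_h$ converges weakly in $W^{1,q}(\Omega_i)$ to some $w\in\HH_i$. The convergence is strong in $L^2(\Omega_i)$, and in $L^1(\Gamma)$ for every facet $\Gamma$ of an element of $\T_0$ in $\overline\Omega_i$.
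\end{lemma}
\begin{proof}
By \eqref{eq:ext} and the compactness of the embedding and trace operators, a subsequence converges in the stated sense. The limit satisfies $\eta_i\nabla w\in L^2(\Omega_i)^d$ and vanishes on $\partial\Omega_i\cap\partial\Omega$. Since $\eta_i>0$ in $\Omega_i$, we may further assume that $\nabla w_h\rightharpoonup\nabla w$ and $y_h:=B_h\nabla w_h\rightharpoonup y$ in $L^2_{\rm loc}(\Omega_i)^d$.

Let $\phi\in C_c^\infty(\Omega_i)$. Testing with $I_h\phi\in V_i$ and passing to the limit gives $\div y=0$. Next we test with $I_h(\phi w_h)\in V_i$. The derivatives of $w_h$ of order $k+1$ vanish on each element, so the interpolation error estimate and inverse inequalities yield the superapproximation bound \cite{Nitsche1974}
\begin{align*}
\|\nabla(\phi w_h-I_h(\phi w_h))\|_{2,T}\le C_\phi\,h_T\|w_h\|_{1,2,T}.
\end{align*}
Hence $\langle y_h,\nabla(\phi w_h)\rangle\to0$, and therefore
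\begin{align*}
\lim\,\langle y_h,\phi\nabla w_h\rangle=-\lim\,\langle y_h,w_h\nabla\phi\rangle=-\langle y,w\nabla\phi\rangle=\langle y,\phi\nabla w\rangle.
\end{align*}
We have $y_h\cdot\nabla w_h\ge\gamma|\nabla w_h|^2\ge\Lambda^{-1}|y_h|^2$ pointwise. Taking $\phi\ge0$ and using weak lower semicontinuity, we conclude that
\begin{align*}
y\cdot\nabla w\ge\gamma|\nabla w|^2\qquad\text{and}\qquad y\cdot\nabla w\ge\Lambda^{-1}|y|^2
\end{align*}
almost everywhere. In particular, $|y|\le\Lambda|\nabla w|$. Where $\nabla w\ne0$, set $\nu=\nabla w/|\nabla w|$, write $y/|\nabla w|=t\nu+b$ with $b\perp\nu$, and define $B=tI+b\nu^\top-\nu b^\top$. Elsewhere, set $B=\gamma I$. Then $B\nabla w=y$. Since $t\ge\gamma$ and $|tI+b\nu^\top-\nu b^\top|^2=t^2+|b|^2\le\Lambda^2$, we have $B\in\M_\Lambda$, and thus $w\in\HH_i$.
\end{proof}

\subsection*{Step~4.}
For fixed $m\ge2$, let $\Theta_m$ be the limit, as $h_0\to0$, of the supremum of $\|K_m\cdots K_1\|_\chi$ over all meshes with $h\le h_0$ and all $K_1,\dots,K_m\in\KK_h$. By Lemma~\ref{lem:ext}, $\Theta_m\le C_K^m$. Choose a sequence of meshes with $h\to0$, operators $K_{n,h}\in\KK_h$, and functions $v_h^0$ with $\|v_h^0\|_\chi=1$ such that the iterates $v_h^n=K_{n,h}v_h^{n-1}$ satisfy $\|v_h^m\|_\chi\to\Theta_m$. According to \eqref{eq:K},
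\begin{align*}
v_h^n=\sum\nolimits_iI_h(\chi_iw_{i,h}^n),\qquad w_{i,h}^n=E_i(B_{i,h}^n)v_h^{n-1},\qquad B_{i,h}^n\in\M_L.
\end{align*}
Since $\|v_h^n\|_\chi\le C_K^n$, Lemma~\ref{lem:limit} provides a common subsequence along which each $w_{i,h}^n$ converges to some $w_i^n\in\HH_i$.

Let $\Gamma\subset\partial\Omega_j$ be a facet as in \eqref{eq:chain}, and let $\Gamma'\subset\Gamma^\circ$ be compact. On $\Gamma$ we have $w_{j,h}^{n+1}=v_h^n$. For small $h$, the values of $v_h^n$ on $\Gamma'$ involve only nodes in $\Gamma^\circ$, and hence only indices $i$ with $\Gamma^\circ\subset\Omega_i$. For these, the Lipschitz continuity of $\chi_i$ on $\Gamma^\circ$ gives
\begin{align*}
\|I_h(\chi_iw_{i,h}^n)-\chi_iw_{i,h}^n\|_{L^1(\Gamma')}\le Ch\,\|w_{i,h}^n\|_{L^1(\Gamma)}\to0.
\end{align*}
The limits thus satisfy \eqref{eq:chain} and form a Schwarz chain. By Lemma~\ref{lem:max}(a) and \eqref{eq:ext}, we have $M_1\le C$. Using \eqref{eq:glue}, \eqref{eq:cacc}, and Lemma~\ref{lem:chain}, we arrive at
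\begin{align*}
\Theta_m\le C\sum\nolimits_i\|w_i^m\|_{2,\Omega_i}\le CM_{m-1}\le C(1-\kappa^N)^{\lfloor(m-2)/N\rfloor},
\end{align*}
with constants that do not depend on $m$.

Now fix $m$ with $\Theta_m<1/2$. By the definition of $\Theta_m$, there is $h_0>0$ such that every product of $m$ operators from $\KK_h$ has norm at most $1/2$ for $h\le h_0$. Splitting a general product into blocks of length $m$ gives \eqref{eq:products} with $\vartheta=2^{-1/m}$ and $C_S=2\max\{1,C_K\}^m$. A Neumann series then shows that $\|(I-K)^{-1}\|_\chi\le C_I$ for all $K\in\KK_h$. By Lemma~\ref{lem:lin} and $F(u_h)=0$, this implies \eqref{eq:inverse}. \qed

\section{Global superlinear convergence of RASPEN}
\label{sec:global}

Starting from any $u^0\in V_h$, the method computes
\begin{align} \label{eq:raspen1}
u^{n+1}=u^n+\tau^n\delta u^n,\qquad F'(u^n)\,\delta u^n=-F(u^n).
\end{align}
For fixed $0<\rho<1$ and $0<\sigma\le1/2$, the step size $\tau^n$ is the largest number $\tau\in\{1,\rho,\rho^2,\dots\}$ with
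\begin{align} \label{eq:raspen2}
\|F(u^n+\tau\,\delta u^n)\|_\chi\le(1-\sigma\tau)\|F(u^n)\|_\chi.
\end{align}
Theorems~\ref{thm:holder} and \ref{thm:inverse} supply the hypotheses of the classical analysis of damped Newton methods \cite{Bank1981}, now with uniform constants.

\begin{theorem}[Global superlinear convergence] \label{thm:main}
Let Assumptions~\ref{ass:1} and \ref{ass:2} hold and let $h\le h_0$. Then the iteration \eqref{eq:raspen1}--\eqref{eq:raspen2} is well defined for every $u^0\in V_h$, and a step of length one from any point $u^n\in V_h$ satisfies
\begin{align} \label{eq:order}
\|u^n+\delta u^n-u_h\|_\chi\le C_IC_H\|u^n-u_h\|_\chi^{1+\alpha}.
\end{align}
There is an index $n_0\le C(\sigma\rho)^{-1}\|u^0-u_h\|_\chi$ such that $\tau^n=1$ for all $n\ge n_0$ and
\begin{align} \label{eq:super}
\|u^{n_0+1+l}-u_h\|_\chi\le C\,2^{-(1+\alpha)^l}\qquad\forall l\ge0.
\end{align}
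The constants and the exponent $\alpha>0$ are independent of the mesh, of $f$, and of $u^0$.
\end{theorem}
\begin{proof}
The increments exist by \eqref{eq:inverse}. From \eqref{eq:holder}, we obtain
\begin{align} \label{eq:taylor}
\|F(u+v)-F(u)-F'(u)v\|_\chi\le C_H\|v\|_\chi^{1+\alpha}\qquad\forall u,v\in V_h.
\end{align}
Since $F'(u^n)(u^n+\delta u^n-u_h)=F(u_h)-F(u^n)-F'(u^n)(u_h-u^n)$, this proves \eqref{eq:order}.

Set $r_n=\|F(u^n)\|_\chi$ and define $r_*>0$ by $C_HC_I^{1+\alpha}r_*^\alpha=1/2$. We have $\|\delta u^n\|_\chi\le C_Ir_n$, so \eqref{eq:taylor} gives, for $0<\tau\le1$,
\begin{align} \label{eq:descent}
\|F(u^n+\tau\,\delta u^n)\|_\chi\le(1-\tau)r_n+\tfrac12\,\tau r_n\,(\tau r_n/r_*)^\alpha.
\end{align}
Hence \eqref{eq:raspen2} holds whenever $\tau r_n\le r_*$, and the backtracking terminates. If $r_n>r_*$, then $\tau^nr_n\ge\rho r_*$, and thus $r_{n+1}\le r_n-\sigma\rho r_*$. The first index $n_0$ with $r_{n_0}\le r_*$ is therefore at most $r_0/(\sigma\rho r_*)$. From then on the full step is accepted, and \eqref{eq:descent} becomes
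\begin{align*}
r_{n+1}/r_*\le\tfrac12\,(r_n/r_*)^{1+\alpha}.
\end{align*}
By induction, $r_{n_0+1+l}\le r_*2^{-(1+\alpha)^l}$. The assertions follow, since residuals and errors are equivalent by \eqref{eq:inverse}.
\end{proof}

\begin{remark} \label{rem:count}
For $u^0=0$, the initial error is bounded by the data. An error below $\epsilon$ is then reached after $O(\log\log(1/\epsilon))$ steps on every mesh with $h\le h_0$. By \eqref{eq:order}, the undamped method of \cite{Dolean2016} converges superlinearly in a ball whose radius does not depend on the mesh. The proof also applies if \eqref{eq:raspen2} is posed in any norm uniformly equivalent to $\|\cdot\|_\chi$, for instance in the norm of $H_0^1(\Omega)$ when the weights are Lipschitz continuous.
\end{remark}

\begin{remark}
Also for discontinuous weights, an approximation with the same accuracy in $H_0^1(\Omega)$ is available without further solves. Let $\hat\chi_i=\eta_i/\sum_j\eta_j$ and $\hat u^n=\sum_iI_h(\hat\chi_iG_i(u^n))$. The weights $\hat\chi_i\le\eta_i$ are Lipschitz continuous. Hence \eqref{eq:comm}, Lemma~\ref{lem:lin}, and \eqref{eq:ext} give $\|\nabla(\hat u^n-u_h)\|_2\le C\|u^n-u_h\|_\chi$.
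\end{remark}

\section{Lower bounds}
\label{sec:lower}

\subsection{Newton's method without preconditioning}
We now show that an estimate like \eqref{eq:super} is false for the iteration $u^{n+1}=u^n+\tau^n\delta u^n$ with
\begin{align} \label{eq:newton}
\langle A'(\nabla u^n)\nabla\delta u^n,\nabla\phi\rangle=\langle f,\phi\rangle-\langle A(\nabla u^n),\nabla\phi\rangle\qquad\forall\phi\in V_h.
\end{align}
Let $\Omega=(-1,1)^d$. In this subsection, $h\in\{1,\frac12,\frac14,\dots\}$ denotes the grid spacing. We cut $[0,1]^d$ by the hyperplanes $x_i\in h\mathbb Z$ and $x_i-x_j\in h\mathbb Z$, and extend the resulting Kuhn triangulation to $\Omega$ by reflections. These meshes are nested and uniformly shape-regular. The degree $k$ is arbitrary. We take $f=0$ and the isotropic flux $A(\xi)=a(|\xi|)\,\xi/|\xi|$ with one of the two laws
\begin{align}
a(t)&=t\exp\big(\beta\sin\log(1+t^2)\big),\qquad0<\beta\le1/4,\label{eq:lawa}\\
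a(t)&=t+50\arctan t.\label{eq:lawb}
\end{align}
The first is an arbitrarily small perturbation of a linear law, and the second is a saturation curve. In both cases, $A$ is smooth with bounded second derivatives, and the eigenvalues $a(t)/t$ and $a'(t)$ of $A'$ lie between positive constants. Thus Assumption~\ref{ass:1} holds, and $u_h=0$ minimizes the energy
\begin{align*}
W(v)=\int_\Omega\omega(|\nabla v|)\,dx,\qquad\omega(t)=\int_0^ta(s)\,ds.
\end{align*}
By the Armijo rule, we mean the choice of the largest $\tau\in\{1,\frac12,\frac14,\dots\}$ with $W(u^n+\tau\,\delta u^n)\le W(u^n)+\sigma\tau\langle A(\nabla u^n),\nabla\delta u^n\rangle$, where $0<\sigma<1/2$.

\begin{theorem} \label{thm:newton}
Consider the iteration \eqref{eq:newton} in one of the following cases:
\begin{itemize}
\item[(a)] the law \eqref{eq:lawa} and arbitrary step sizes with $|\tau^n|\le\bar\tau$;
\item[(b)] the law \eqref{eq:lawb} and the Armijo rule.
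\end{itemize}
There are $C,c>0$ and $0<\mu<1$, depending only on $d$ and on $\beta,\bar\tau$ or $\sigma$, respectively, with the following property. For all $h,\lambda\in\{1,\frac12,\frac14,\dots\}$, there is $u^0\in V_h$ with $\|\nabla(u^0-u_h)\|_2\le C\lambda$ such that, for every admissible sequence of step sizes,
\begin{align} \label{eq:lower}
\|\nabla(u^n-u_h)\|_2\ge(c\lambda^2\mu^n)^{d/2}\qquad\text{whenever}\quad c\lambda^2\mu^n\ge h.
\end{align}
\end{theorem}
\begin{proof}
The function $\varrho(x)=\max_i|x_i|$ is affine on each element and satisfies $|\nabla\varrho|=1$. Each element lies in one of the shells $\{(l-1)h\le\varrho\le lh\}$, $1\le l\le1/h$. For any slopes $t_l\in\RR$, there is therefore a function $u\in V_h$ with $\nabla u=t_l\nabla\varrho$ on the $l$-th shell. On this shell, we have $A(\nabla u)=a(t_l)\nabla\varrho$ and $A'(\nabla u)\nabla\varrho=a'(t_l)\nabla\varrho$. The function $\delta u$ with slopes $-a(t_l)/a'(t_l)$ thus satisfies $A'(\nabla u)\nabla\delta u=-A(\nabla u)$ pointwise, and it is the Newton increment. Consequently, a step of length $\tau$ acts on each slope by the odd map
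\begin{align*}
\Phi_\tau(t)=t\,(1-\tau\psi(t)),\qquad\psi(t)=\frac{a(t)}{t\,a'(t)},\qquad\psi(0)=1.
\end{align*}

(a) Here $\psi=1/(1+b)$, where
\begin{align*}
b(t)=2\beta\,\frac{t^2}{1+t^2}\cos\log(1+t^2),\qquad|b|\le1/2.
\end{align*}
Since $t\,b'(t)$ is bounded, the maps $\Phi_\tau$ with $|\tau|\le\bar\tau$ have a common Lipschitz constant $\ell\ge1$. Let $R\ge40$. On $[R/40,R]$, the function $\log(1+t^2)$ increases by at least $\log800>2\pi$. This interval therefore contains a point with $b\ge\beta$ and a point with $b\le-\beta$. Whatever the value of $\tau$, one of them satisfies $|1+b-\tau|\ge\beta$, and hence $|\Phi_\tau|\ge\beta R/60$. As $\Phi_\tau$ is odd and continuous,
\begin{align} \label{eq:cover}
\Phi_\tau([-R,R])\supset[-\beta R/60,\beta R/60]\qquad\text{for }R\ge40.
\end{align}
We choose the initial slopes $t_l=\lambda((lh)^{-1/2}-1)$. Then $|\nabla u^0|\le\lambda\varrho^{-1/2}$, so that $\|\nabla u^0\|_2\le C\lambda$.

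Fix the step sizes and $n$, and let $\Psi=\Phi_{\tau^{n-1}}\circ\dots\circ\Phi_{\tau^0}$. By \eqref{eq:cover}, there is $s\in[0,40(60/\beta)^n]$ with $|\Psi(s)|\ge40$. It follows that $|\Psi|\ge1$ on $[s,s+\ell^{-n}]$. The initial slope $t_l$ lies in this interval exactly if $lh$ lies in its image under $t\mapsto(1+t/\lambda)^{-2}\in(0,1]$. The derivative of this map has modulus $2\lambda^2(\lambda+t)^{-3}$, and $\lambda+t\le42(60/\beta)^n$ on the interval. The image thus has length at least $2\Delta$, where
\begin{align*}
\Delta=c\lambda^2\mu^n,\qquad c=42^{-3},\qquad\mu=(\beta/60)^3/\ell.
\end{align*}
If $h\le\Delta$, it contains at least $\Delta/h$ consecutive points $lh$. The corresponding shells have total measure at least $\Delta^d$, and $|\nabla u^n|\ge1$ on them. This proves \eqref{eq:lower}.

(b) Now $\psi(0)=1$ and $\psi(7)=(7+50\arctan7)/14>4$. Let $s_*$ be the first positive point with $\psi=4$, and let $s_1$ be the last point before $s_*$ with $\psi=2$. On $[s_1,s_*]$ we have $2\le\psi\le4$, and hence
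\begin{align} \label{eq:halfstep}
|\Phi_1(t)|\ge t,\qquad0\le-\Phi_{1/2}(t)\le t.
\end{align}
Moreover, $\Phi_{1/2}(s_1)=0$ and $\Phi_{1/2}(s_*)=-s_*$. By continuity, there are $s_2,s_3,\ldots\in[s_1,s_*]$ with $\Phi_{1/2}(s_{i+1})=-s_i$. Choose $\mu\in\{\frac12,\frac14,\dots\}$ so small that
\begin{align} \label{eq:mu}
2\sigma s_*a(s_*)\,\frac{\mu^d}{1-\mu^d}\le(\tfrac12-\sigma)\,s_1a(s_1).
\end{align}
For all $i\ge1$ with $\lambda\mu^i\ge h$, the set $D_i=\{\lambda\mu^i\le\varrho\le\lambda\mu^{i-1}\}$ is a union of shells. Let $u^0$ have slope $s_i$ on these sets and slope zero elsewhere. Then $\|\nabla u^0\|_2\le s_*(2\lambda)^{d/2}\le C\lambda$.

We claim that, as long as $D_{n+1}$ is defined, $u^n$ has slope zero on $D_1,\dots,D_n$ and slope $\pm s_{i-n}$ on $D_i$ for $i>n$. It suffices to show that the Armijo rule selects $\tau^n=1/2$ in this situation. By \eqref{eq:halfstep}, the full step does not decrease $W$, and it is rejected. The half step does not increase the modulus of any slope and removes the slope on $D_{n+1}$. As $a$ is concave on $[0,\infty)$, it decreases $W$ by at least
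\begin{align*}
|D_{n+1}|\,\omega(s_1)\ge\tfrac12|D_{n+1}|\,s_1a(s_1).
\end{align*}
The decrease required by the rule is
\begin{align*}
\frac\sigma2\sum_{i>n}|D_i|\,s_{i-n}\,a(s_{i-n})\,\psi(s_{i-n})\le|D_{n+1}|\Big(\sigma s_1a(s_1)+2\sigma s_*a(s_*)\frac{\mu^d}{1-\mu^d}\Big).
\end{align*}
By \eqref{eq:mu}, the half step is accepted, which proves the claim. We conclude that $\|\nabla u^n\|_2\ge s_1|D_{n+1}|^{1/2}\ge s_1(\lambda\mu^n)^{d/2}$ whenever $\lambda\mu^{n+1}\ge h$. This gives \eqref{eq:lower} with $c=\min\{\mu,s_1^{2/d}\}$.
\end{proof}

\begin{remark} \label{rem:gap}
Fix $\lambda$ and a decomposition as in Assumption~\ref{ass:2}, with one of the Kuhn meshes as $\T_0$. To reach the tolerance $h^s$ for a fixed $s>0$, Newton's method needs at least $c\log(1/h)$ steps as $h\to0$. For the same problem and the same initial guess, RASPEN needs $O(\log\log(1/h))$ steps. For $d=2$ and $k=1$, the mesh-independent linear rate of the Armijo method proved in \cite[Secs.~4 and 6.2]{Egger2024} applies to these examples, so its iteration count is exactly of order $\log(1/h)$. One can also start from zero, after replacing $A(\xi)$ by $A(\xi+\nabla u^0(x))$, which changes none of the constants $\gamma$, $L$, $L'$.
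\end{remark}

\subsection{The order of RASPEN}
On every fixed mesh with $h\le h_0$, RASPEN converges quadratically. We show that the small exponent in the uniform estimate \eqref{eq:order} is nevertheless not an artifact of our proof. The construction uses the singular solution from \cite{Meyers1963}.

\begin{theorem} \label{thm:order}
Let $d=2$ and let Assumption~\ref{ass:2} hold, with $0\in\Omega_1$, $\overline\Omega_1\subset\Omega$, and $0\notin\overline\Omega_i$ for $i\ne1$. Let $0<\beta<1$. Suppose that an estimate of the form \eqref{eq:order} holds, with some exponent $\alpha$ and a uniform constant, for all sufficiently fine meshes and all fluxes with $\gamma=\beta^2/2$, $L=2$, and $L'=1$. Then $\alpha\le\beta/(1-\beta)$.
\end{theorem}
\begin{proof}
Let $B(x)$ be the symmetric matrix with eigenvalue $1$ in the radial and $\beta^2$ in the angular direction. In polar coordinates, one checks that $s(x)=|x|^{\beta-1}x_1\in H^1_{\rm loc}(\RR^2)$ solves $\div(B\nabla s)=0$ and that $|\nabla s|\ge\beta|x|^{\beta-1}$. Write $D_r=\{|x|<r\}$, and let $r$ be so small that $D_{4r}$ lies in $\Omega_1$ and meets no other subdomain. The function $s_r=2\beta^{-1}r^{1-\beta}s$ satisfies $|\nabla s_r|\ge2$ on $D_r$. In the following, constants do not depend on $r$, and $h$ is sufficiently small depending on $r$.

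Multiply $s_r$ by a fixed function in $C_c^\infty(\Omega)$ that equals one on $\Omega_1$, and let $u^0\in V_h$ converge to this product in $H_0^1(\Omega)$ as $h\to0$. Then $\|u^0\|_\chi\le Cr^{1-\beta}$. By C\'ea's lemma, $w_h=E_1(B)u^0$ converges to $s_r$ in $H^1(\Omega_1)$. The set $D=\{x\in D_r:|\nabla w_h|\ge1\}$ therefore satisfies $|D_r\setminus D|\to0$.

Fix $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=0$, $c_0:=\varphi'(0)>0$, $|\varphi'|\le\beta^2/2$, and $|\varphi''|\le1$. With $\nu=\nabla w_h/|\nabla w_h|$ on $D$, we set $f=0$ and
\begin{align*}
A(x,\xi)=B(x)\xi+1_D(x)\,\varphi\big((\xi-\nabla w_h(x))\cdot\nu(x)\big)\,\nu(x).
\end{align*}
This flux is admissible, and $u_h=0$ because $A(x,0)=0$. Furthermore, $A(\nabla w_h)=B\nabla w_h$, so that $G_1(u^0)=w_h$, and $\tilde B:=A'(\nabla w_h)=B+c_01_D\nu\nu^\top$. The function $z=G_1(u^0)-G_1'(u^0)u^0\in V_1$ thus solves
\begin{align*}
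\langle\tilde B\nabla z,\nabla\phi_h\rangle=c_0\langle1_D\nabla w_h,\nabla\phi_h\rangle\qquad\forall\phi_h\in V_1.
\end{align*}
By cutting off $s_r$, we obtain $\phi\in H_0^1(D_{2r})$ with $\phi=s_r$ on $D_r$ and $\|\nabla\phi\|_2\le Cr$. We test with its Scott--Zhang approximation, which is supported in $D_{3r}$ and converges to $\phi$ in $H^1$. The right-hand side then tends to $c_0\|\nabla s_r\|_{2,D_r}^2\ge4\pi c_0r^2$. Hence $\|\nabla z\|_{2,D_{3r}}\ge cr$.

The maps $G_i$ with $i\ne1$ are linear. The full step $u^1=u^0+\delta u^0$ therefore satisfies
\begin{align*}
F'(u^0)u^1=S(u^0)-S'(u^0)u^0=I_h(\chi_1z).
\end{align*}
Since $\chi_1=1$ on $D_{4r}$, every representation of this function in \eqref{eq:norm} has $v_1=z$ on $D_{3r}$. Consequently, $(1+C_K)\|u^1\|_\chi\ge cr$. The assumed estimate now yields $r\le Cr^{(1-\beta)(1+\alpha)}$ for all small $r$, and thus $(1-\beta)(1+\alpha)\le1$.
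\end{proof}

\section{Generalizations}
\label{sec:general}

\subsection{A method without line search}
If several Schwarz sweeps are used as the preconditioner, no damping is needed, and the norm \eqref{eq:norm} never has to be evaluated.

\begin{theorem} \label{thm:sweeps}
Let Assumptions~\ref{ass:1} and \ref{ass:2} hold, let $h\le h_0$, and fix $m$ with $C_S\vartheta^m\le1/5$. Then the undamped Newton method for $u-S^m(u)=0$ is well defined for every $u^0\in V_h$, and its errors $e^n=u^n-u_h$ satisfy
\begin{align*}
\|e^{n+1}\|_\chi\le\min\big\{\tfrac12\|e^n\|_\chi,\ C_m\|e^n\|_\chi^{1+\alpha}\big\}
\end{align*}
with a constant $C_m$ independent of the mesh.
\end{theorem}
\begin{proof}
By the chain rule and \eqref{eq:products}, the derivative of the $m$-fold composition $S^m$ has norm at most $1/5$ everywhere. With $J=(S^m)'(u^n)$, we have
\begin{align*}
e^{n+1}=(I-J)^{-1}\big(S^m(u^n)-S^m(u_h)-Je^n\big),
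\end{align*}
and thus $\|e^{n+1}\|_\chi\le\frac54\cdot\frac25\|e^n\|_\chi$. Since $S$ is Lipschitz continuous and $S'$ is bounded and satisfies \eqref{eq:holder}, the derivative $(S^m)'$ is uniformly H\"older continuous with exponent $\alpha$. The same identity then gives the second bound.
\end{proof}

\subsection{Less regular fluxes and systems}
The Lipschitz continuity of $A'$ enters the upper bounds only through \eqref{eq:pointwise}. If $A'(x,\cdot)$ is merely uniformly H\"older continuous with exponent $\beta$, then Theorems~\ref{thm:holder}, \ref{thm:inverse}, \ref{thm:main}, and \ref{thm:sweeps} hold with $\alpha=\min\{\beta,1/2-1/p\}$.

Sections~\ref{sec:local} and \ref{sec:holder} do not use that $u$ is scalar, so Theorem~\ref{thm:holder} is also valid for systems that satisfy Assumption~\ref{ass:1} with matrix-valued $\xi$ and $\zeta$. The maximum principle, and with it our proof of Theorem~\ref{thm:inverse}, is then unavailable. Suppose instead that $\|F'(u_h)^{-1}\|_\chi\le M$, which is a condition on the linear Schwarz method at the solution. If $4MC_H\|e^n\|_\chi^\alpha\le1$, then $\|F'(u^n)^{-1}\|_\chi\le2M$ by \eqref{eq:holder}, and a full step gives $\|e^{n+1}\|_\chi\le2MC_H\|e^n\|_\chi^{1+\alpha}\le\frac12\|e^n\|_\chi$. The radius of superlinear convergence thus depends on the mesh only through $M$.

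\section{Summary and Discussion}

For scalar quasilinear equations with a strongly monotone flux, restricted additive Schwarz preconditioning produces a nonlinear system whose Jacobian is H\"older continuous and invertible everywhere, uniformly for all sufficiently fine meshes. This yields a global and mesh-independent superlinear convergence theory for RASPEN. No such theory exists for Newton's method applied to the original system, and the worst-case iteration counts of the two methods differ exponentially.

Our bounds count outer iterations, that is, global linear systems. Each iteration also involves nonlinear subdomain problems, which we have assumed to be solved exactly, and we make no claim about the total arithmetic work. The constants depend on the number of subdomains and on the width of the overlap. Overlaps of only a few mesh layers, two-level methods, fluxes that degenerate or depend on $u$, and the optimal value of $\alpha$ are not covered by the present analysis.

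\end{document}
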